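\documentclass[10pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Et}{\mathbf{Et}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\ra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
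\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
\newtheorem{const}[subsubsection]{Construction}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}

\title{Truncations and Postnikov completeness in motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a quasi-compact quasi-separated scheme and let $\cH(S)$ be the Morel--Voevodsky $\infty$-category of motivic spaces over $S$. The truncations of an object of $\cH(S)$ differ in general from those of the underlying Nisnevich sheaf. We show that $\cH(S)$ is nevertheless Postnikov complete whenever $S$ has finite valuative dimension, and in particular over every field and every Noetherian scheme of finite dimension. This settles a problem left open by Maity, who treated pointed connected spaces over a perfect field. The result holds in every slice of $\cH(S)$ and comes with an explicit range of convergence. It fails over an infinite product of affine quadrics.
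\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsubsection*{Motivation}
Obstruction theory in topology rests on two properties of Postnikov towers. Every space is the inverse limit of its truncations, and every compatible tower of truncated spaces is the Postnikov tower of its limit. Both statements make sense in any presentable $\infty$-category $\cC$. Together they say that the functor
\[
\cC \ra \lim_n \cC_{\leq n}
\]
to the limit of the subcategories of $n$-truncated objects is an equivalence, in which case $\cC$ is called \emph{Postnikov complete}. For instance, Nisnevich sheaves of spaces on a finite-dimensional scheme have this property \cite{MV99,CM21}.

The category $\cH(S)$ of motivic spaces is obtained from Nisnevich sheaves on smooth $S$-schemes by imposing $\bA^1$-invariance. This condition interacts badly with truncation. Over a perfect field, the theorems of Morel \cite{Mor12} imply that the sheaf-theoretic truncations of a pointed \emph{connected} motivic space are again $\bA^1$-invariant. This is the basis of the obstruction theory used, for example, in the classification of vector bundles by Asok and Fasel \cite{AF14}. Without connectedness the statement is false: Ayoub \cite{Ayo23} has constructed motivic spaces over a field whose sheaf of connected components is not $\bA^1$-invariant. Over bases of higher dimension even the connectivity theorem of \cite{Mor05} fails \cite{Ayo06}.

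The truncation functors $\tau_n$ of $\cH(S)$ are therefore not computed on the underlying sheaves. One has to truncate, localize again, and repeat the two operations infinitely often, and each localization may change homotopy sheaves in low degrees. These functors were recently studied by Maity \cite{Mai26}. He shows that the category of pointed connected motivic spaces over a perfect field is Postnikov complete, and he records the Postnikov completeness of the whole motivic homotopy category as an open problem \cite[Remark 3.1.24]{Mai26}.

\subsubsection*{Main Content}
We solve this problem with no hypothesis on the spaces, and over a general base. We write $d(V)$ for the valuative dimension of a scheme $V$. It is recalled in \ref{sub:vdim}, and it is the Krull dimension when $V$ is Noetherian.

\begin{thm}[\ref{thm:complete}]
\label{thm:1}
Let $S$ be a quasi-compact quasi-separated scheme with $d(S)<\infty$. Then $\cH(S)$ is Postnikov complete. More generally, the slice $\cH(S)_{/Y}$ is Postnikov complete for every motivic space $Y$.
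\end{thm}

The proof does not use homotopy sheaves. We measure the connectivity of a map on sections, allowing an error equal to the dimension. A map of presheaves $f$ is called \emph{$m$-preconnective} if $f(V)$ is $(m-d(V))$-connective for every essentially smooth $S$-scheme $V$ of finite valuative dimension. The advantage of this notion is that the error does not accumulate when the operations above are repeated. Our second result says that truncation is compatible with it in two ways.

\begin{thm}[\ref{thm:estimate}]
\label{thm:2}
Let $S$ be any quasi-compact quasi-separated scheme and let $n\geq 0$.
\begin{enumerate}
\item For every $X\in\cH(S)$ the map $X\ra\tau_nX$ is $(n+1)$-preconnective.
\item For every integer $m$ the functor $\tau_n$ preserves $m$-preconnective maps.
\end{enumerate}
\end{thm}

The first point shows that a motivic space is the limit of its truncations. The second point, used with $m$ much larger than $n$, identifies the truncations of the limit of a compatible tower. In dimension zero the estimate becomes an exact formula.

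\begin{cor}[\ref{cor:fields}]
Let $X$ be a motivic space over a field $k$ and let $F/k$ be a finitely generated separable extension. Then $(\tau_nX)(F)$ is the $n$-truncation of the space $X(F)$.
\end{cor}

For $n=0$ this recovers a theorem of Balwe, Rani and Sawant \cite{BRS22}. Finally we show that Theorem \ref{thm:1} needs a finiteness hypothesis.

\begin{thm}[\ref{thm:counter}]
\label{thm:3}
Let $S$ be the product of countably many copies of the affine quadric $SL_2/\mathbb G_m$ over an algebraically closed field. Then $\cH(S)$ contains an object which is not the limit of its Postnikov tower, and a compatible tower of truncated objects which is not the Postnikov tower of its limit.
\end{thm}

The idea of shifting connectivity by the dimension comes from proofs of connectivity theorems, and we borrow the term ``preconnective'' from Ayoub \cite{Ayo21}. The closest unstable result of this kind is due to Bouis and Kundu \cite{BK25}. We explain in \ref{rmk:CM} and \ref{rmk:comparison} what we take from these and other works.

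\subsubsection*{Organization of the paper}
Section \ref{sec:reminder} fixes the notation and collects what we need about motivic spaces, limits of smooth schemes and valuative dimension. Section \ref{sec:sections} contains a criterion for a Nisnevich sheaf of spaces to have a section. In Section \ref{sec:preconnective} we use it to show that motivic localization preserves preconnective maps. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:towers}. Section \ref{sec:examples} gives some consequences and proves Theorem \ref{thm:3}. Our conventions on connective maps of spaces, and the elementary facts we use about them, are in Appendix \ref{sec:appendix}.

\section{A reminder on motivic spaces}
\label{sec:reminder}

This section contains no new results. In \ref{sub:H} we recall the category $\cH(S)$ and the formula for motivic localization. In \ref{sub:esssmooth} we evaluate presheaves on limits of smooth schemes. We then discuss valuative dimension in \ref{sub:vdim} and Postnikov completeness in \ref{sub:postnikov}. We use the language of $\infty$-categories \cite{Lur09}, so all limits, colimits and fibres of spaces are meant in the homotopical sense.

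\subsection{The unstable motivic category}
\label{sub:H}

A \emph{base scheme} is a quasi-compact quasi-separated (qcqs) scheme. For a base scheme $S$, let $\Sm_S$ be the category of smooth $S$-schemes of finite presentation and let $\cP(S)$ be the $\infty$-category of presheaves of spaces on $\Sm_S$.

\subsubsection{}
\label{subs:nis}
A \emph{distinguished square} is a cartesian square of qcqs schemes
\[
\xymatrix{
T\times_W N \ar[r]\ar[d] & T \ar[d]^{p}\\
N \ar[r]^{j} & W
}
\]
where $j$ is an open immersion and $p$ is an \'etale map which is an isomorphism over $W\setminus N$. Since $p$ is \'etale, the last condition does not depend on the scheme structure chosen on $W\setminus N$. We use two facts from \cite[Appendix A]{BH21}.
\begin{enumerate}[label=N.\arabic*]
\item\label{N1} A presheaf is a Nisnevich sheaf if and only if it sends $\emptyset$ to a point and distinguished squares to cartesian squares.
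\item\label{N2} Let $p:T\ra V$ be an \'etale map of qcqs schemes which is surjective on points with values in any field. Then there are quasi-compact opens $\emptyset=V_0\subseteq\dots\subseteq V_r=V$ and finitely presented closed subschemes $Z_i\subseteq V_i$, with complement $V_{i-1}$, such that $p$ has a section over each $Z_i$.
\end{enumerate}

\subsubsection{}
\label{subs:L}
A \emph{motivic space} is an $\bA^1$-invariant Nisnevich sheaf. Motivic spaces form a presentable full subcategory $\cH(S)\subseteq\cP(S)$ which is closed under limits. We denote by $L:\cP(S)\ra\cH(S)$ the left adjoint of the inclusion and by $a$ the Nisnevich sheafification. The reflection onto $\bA^1$-invariant presheaves is the functor
\[
(\Sing X)(U)=|X(U\times\Delta^\bullet)|,
\]
where $\Delta^r\cong\bA^r$ is the algebraic simplex \cite[Section 2.3]{MV99}.

Filtered colimits in $\cP(S)$ preserve $\bA^1$-invariant presheaves, and by \ref{N1} they preserve Nisnevich sheaves. Hence $\cH(S)$ is closed under filtered colimits, and
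\begin{equation}
\label{eqn:L}
LX\simeq\colim\big(X\ra\Sing X\ra a\Sing X\ra\Sing a\Sing X\ra\cdots\big).
\end{equation}

\subsection{Essentially smooth schemes}
\label{sub:esssmooth}

For any qcqs $S$-scheme $V$ we denote by $X\mapsto X(V)$ the colimit-preserving functor from $\cP(S)$ to spaces which sends $U\in\Sm_S$ to $\Hom_S(V,U)$. For $V\in\Sm_S$ it is evaluation at $V$. We write $\Et_V$ for the category of \'etale $V$-schemes of finite presentation.

\begin{defin}
An $S$-scheme is \emph{essentially smooth} if it is the limit of a cofiltered diagram in $\Sm_S$ with affine \'etale transition maps.
\end{defin}

\begin{lemma}
\label{lemma:ess}
Let $X\in\cP(S)$ and let $V$ be an essentially smooth $S$-scheme.
\begin{enumerate}
\item\label{E1} If $W=\lim_\alpha W_\alpha$ is a cofiltered limit of qcqs $S$-schemes with affine transition maps, then $X(W)\simeq\colim_\alpha X(W_\alpha)$.
\item\label{E2} Every smooth $V$-scheme of finite presentation is essentially smooth, and so is $\Spec\mathcal O^h_{V,v}$ for every $v\in V$.
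\item\label{E3} Evaluation at $V$ preserves finite limits, and $(\Sing X)(V)\simeq|X(V\times\Delta^\bullet)|$.
\item\label{E4} If $X$ is a Nisnevich sheaf, then $W\mapsto X(W)$ sends distinguished squares in $\Et_V$ to cartesian squares.
\item\label{E5} If $V$ is henselian local, then $X(V)\ra(aX)(V)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of \eqref{E1} preserve colimits in $X$. They agree on representable presheaves because the objects of $\Sm_S$ are of finite presentation.

Write $V=\lim_\alpha V_\alpha$ as in the definition. Smooth $V$-schemes of finite presentation, and distinguished squares of such schemes, descend to some $V_\alpha$ by \cite[\S 8 and 17.7.8]{EGA4}. Since filtered colimits of spaces commute with finite limits, this and \eqref{E1} give \eqref{E3}, \eqref{E4} and the first half of \eqref{E2}. If $\Spec R\subseteq V_\alpha$ is an affine open containing the image of $v$, then $\mathcal O^h_{V,v}$ is an ind-\'etale $R$-algebra. This gives the second half of \eqref{E2}.

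For \eqref{E5}, let $R\subseteq U$ be a Nisnevich covering sieve. By \eqref{E3} the map $R(V)\ra\Hom_S(V,U)$ is a monomorphism. It is surjective because Nisnevich coverings split over henselian local schemes. Evaluation at $V$ thus preserves colimits and inverts covering sieves, so it inverts $X\ra aX$.
\end{proof}

\subsection{Valuative dimension}
\label{sub:vdim}

\begin{defin}
Let $v$ be a point of a scheme $V$, and let $\xi_r(v)\in\bA^r_V$ be the generic point of the fibre over $v$. We set
\[
\delta(v):=\sup_{r\geq 0}\ \dim\mathcal O_{\bA^r_V,\xi_r(v)},\qquad d(V):=\sup_{v\in V}\delta(v),
\]
where both suprema are taken in $\mathbb N\cup\{\infty\}$.
\end{defin}

If $v$ corresponds to a prime ideal $\mathfrak p$ in an affine chart, then $\delta(v)=\sup_r\hgt\mathfrak p[t_1,\dots,t_r]$. For $V$ Noetherian and non-empty we thus have $\delta(v)=\dim\mathcal O_{V,v}$ and $d(V)=\dim V$. For any non-empty $V$, a theorem of Jaffard \cite{Jaf60} identifies $d(V)$ with the valuative dimension of $V$. We only use the definition above.

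\begin{lemma}
\label{lemma:vdim}
Let $V$ be a scheme.
\begin{enumerate}
\item\label{D1} If $v'\neq v$ is a generization of $v$, then $\delta(v')+1\leq\delta(v)$.
\item\label{D2} If $p:W\ra V$ is \'etale, or a cofiltered limit of \'etale $V$-schemes with affine transition maps, then $\delta(w)=\delta(p(w))$ for every $w\in W$.
\item\label{D3} We have $d(\bA^r_V)\leq d(V)+r$.
\end{enumerate}
In particular $d(\Spec\mathcal O^h_{V,v})=\delta(v)$. If $S$ is a base scheme with $d(S)<\infty$, then $d(U)<\infty$ for every $U\in\Sm_S$.
\end{lemma}

\begin{proof}
In \eqref{D1}, the point $\xi_r(v')$ is a proper generization of $\xi_r(v)$. In \eqref{D2}, the map $\bA^r_W\ra\bA^r_V$ sends $\xi_r(w)$ to $\xi_r(p(w))$. It is flat with zero-dimensional fibres, so it preserves the dimension of local rings.

For \eqref{D3} we use \cite[Theorem 1]{BMRH73}: if $A$ is any commutative ring and $Q$ is a prime of $A[x]=A[x_1,\dots,x_m]$ lying over $\mathfrak p\subseteq A$, then
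\[
\hgt Q=\hgt\mathfrak p[x]+\hgt\big(Q/\mathfrak p[x]\big).
\]
Let $\mathfrak q$ be a prime of $A[t_1,\dots,t_r]$ over $\mathfrak p$ and take $Q=\mathfrak q[s_1,\dots,s_l]$. The first summand is at most $\delta(\mathfrak p)$. The second is the height of $\mathfrak q$ in $\kappa(\mathfrak p)[t_1,\dots,t_r]$, which is at most $r$. Hence $\delta(\mathfrak q)\leq\delta(\mathfrak p)+r$.

The formula for the henselization follows from \eqref{D1} and \eqref{D2}. The last claim follows from \eqref{D2} and \eqref{D3}, since $U$ has a finite open cover by schemes which are \'etale over affine spaces over $S$.
\end{proof}

\subsection{Postnikov completeness}
\label{sub:postnikov}

Let $\cC$ be a presentable $\infty$-category. For $n\geq 0$ the inclusion of the $n$-truncated objects has a left adjoint $\tau_n:\cC\ra\cC_{\leq n}$. A tower $\cdots\ra X_1\ra X_0$ is called \emph{compatible} if each map $X_{n+1}\ra X_n$ exhibits $X_n$ as $\tau_nX_{n+1}$. In this case $\tau_nX_j\simeq X_n$ for all $j\geq n$.

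Compatible towers are the objects of $\lim_n\cC_{\leq n}$, and taking the limit of a tower is right adjoint to the functor $\cC\ra\lim_n\cC_{\leq n}$. So $\cC$ is Postnikov complete exactly when the following two conditions hold (see \cite[Proposition 5.5.6.26]{Lur09}).
\begin{enumerate}[label=P.\arabic*]
\item\label{P1} For every object $X$ the map $X\ra\lim_n\tau_nX$ is an equivalence.
\item\label{P2} For every compatible tower $(X_j)$ and every $n$ the map $\tau_n(\lim_jX_j)\ra X_n$ is an equivalence.
\end{enumerate}

\section{Sections of Nisnevich sheaves}
\label{sec:sections}

In this section we show that a Nisnevich sheaf of spaces has a section provided its stalks are connective enough, where less is required at special points than at generic ones. We isolate a compactness argument in \ref{sub:qc} and prove the criterion in \ref{sub:gluing}.

\subsection{Quasi-compact subsets}
\label{sub:qc}

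Let $V$ be a qcqs scheme. The constructible topology on $V$ is compact. We call its closed subsets \emph{pro-constructible}; they are quasi-compact for the Zariski topology. For a subset $K\subseteq V$ we denote by $K^g$ the set of all generizations of points of $K$.

\begin{lemma}
\label{lemma:qc}
Let $K\subseteq V$ be quasi-compact. Then $K^g$ is the intersection of the quasi-compact open neighbourhoods of $K$, and in particular it is pro-constructible. A pro-constructible subset of $V$ which is disjoint from $K^g$ is disjoint from some quasi-compact open neighbourhood of $K$.
\end{lemma}

\begin{proof}
Every open neighbourhood of $K$ contains $K^g$. If $y\notin K^g$, then the closure of $y$ does not meet $K$, so $K$ is covered by finitely many quasi-compact opens not containing $y$. This proves the first claim. The quasi-compact open neighbourhoods of $K$ are constructible and stable under finite intersections, so the second claim follows from the compactness of the constructible topology.
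\end{proof}

\subsection{Gluing sections}
\label{sub:gluing}

\begin{defin}
Let $V$ be a qcqs scheme. A presheaf of spaces $\cF$ on $\Et_V$ is \emph{excisive} if it sends $\emptyset$ to a point and distinguished squares to cartesian squares. For $W\in\Et_V$ and $w\in W$, the \emph{stalk} $\cF_w$ is the filtered colimit of the spaces $\cF(T)$ over the Nisnevich neighbourhoods $T$ of $w$ in $W$.
\end{defin}

\begin{prop}
\label{prop:gluing}
Let $V$ be a qcqs scheme, let $c\geq -1$ be an integer, and let $\cF$ be an excisive presheaf on $\Et_V$. Assume that $\cF_w$ is $(c-\delta(w))$-connective for every $W\in\Et_V$ and every $w\in W$ with $\delta(w)\leq c$. Then every quasi-compact subset $K\subseteq V$ on which $\delta\leq c$ has a quasi-compact open neighbourhood $N$ with $\cF(N)\neq\emptyset$.
\end{prop}

\begin{proof}
We argue by induction on $c$, for all $V$, $\cF$ and $K$ at once. If $c=-1$, then $K$ is empty and we take $N=\emptyset$. Let $c\geq 0$. By \ref{lemma:vdim}\eqref{D1} and \ref{lemma:qc} we may replace $K$ by $K^g$. So we assume that $K$ is pro-constructible and stable under generization.

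\emph{Step 1: a stratification.} For $x\in K$ the stalk $\cF_x$ is non-empty. Hence $x$ has a Nisnevich neighbourhood $T_x\ra V$ with $\cF(T_x)\neq\emptyset$. As $T_x$ is of finite presentation over $V$, its section over $\Spec\kappa(x)$ extends to a finitely presented locally closed subscheme $Y_x\subseteq V$ containing $x$. The sets $Y_x$ are constructible, so finitely many of them cover $K$. By \ref{lemma:qc} their union contains a quasi-compact open neighbourhood of $K$, and we replace $V$ by this neighbourhood.

Let $q:T\ra V$ be the disjoint union of the corresponding finitely many $T_x$, restricted to the new $V$. Excisive presheaves send finite disjoint unions to products, so $\cF(T)\neq\emptyset$. The map $q$ is surjective on field-valued points, and we choose $V_i$ and $Z_i$ as in \ref{N2}. A section of $q$ over $Z_i$ is an open immersion $Z_i\ra q^{-1}(Z_i)$. The union of its image with $q^{-1}(V_{i-1})$ is therefore a quasi-compact open subset $T_i\subseteq q^{-1}(V_i)$. By construction $T_i\ra V_i$ is \'etale, it is an isomorphism over $Z_i$, and $\cF(T_i)\neq\emptyset$.

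\emph{Step 2: adding one stratum.} We construct, by induction on $i$, quasi-compact opens $N_i$ with
\[
K\cap V_i\subseteq N_i\subseteq V_i\qquad\text{and}\qquad\cF(N_i)\neq\emptyset.
\]
The last of them is the neighbourhood we want. Take $N_0=\emptyset$. Suppose that $N_{i-1}$ is given, and choose points $s\in\cF(N_{i-1})$ and $s'\in\cF(T_i)$. Write $p:T_i\ra V_i$ for the projection and regard $Z_i$ as a closed subscheme of $T_i$. Put
\[
C:=K\cap Z_i\subseteq T_i,\qquad K':=C^g\cap p^{-1}(V_{i-1}),
\]
where generizations are taken in $T_i$. The set $C$ is quasi-compact, and hence so is $K'$ by \ref{lemma:qc}. Every point of $K'$ is a proper generization of a point of $C$, so $\delta\leq c-1$ on $K'$ by \ref{lemma:vdim}. Since $K$ is stable under generization, we also have $p(K')\subseteq K\cap V_{i-1}\subseteq N_{i-1}$.

For $W$ \'etale of finite presentation over $p^{-1}(N_{i-1})$, let $\mathcal G(W)$ be the space of paths in $\cF(W)$ from $s|_W$ to $s'|_W$. The presheaf $\mathcal G$ is excisive. Its stalk at $w$ is a space of paths in $\cF_w$, so it is $(c-1-\delta(w))$-connective whenever $\delta(w)\leq c-1$. By the induction on $c$ there is a quasi-compact open $O$ with
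\[
K'\subseteq O\subseteq p^{-1}(N_{i-1})\qquad\text{and}\qquad\mathcal G(O)\neq\emptyset.
\]

The constructible set $p^{-1}(V_{i-1})\setminus O$ is disjoint from $C^g$. By \ref{lemma:qc} there is a quasi-compact open $T'\subseteq T_i$ containing $C$ with $T'\cap p^{-1}(V_{i-1})\subseteq O$. Set
\[
N_i:=N_{i-1}\cup p(T').
\]
This is a quasi-compact open subset of $V_i$ containing $K\cap V_i$, and $N_i\cap V_{i-1}=N_{i-1}$. The complement of $N_{i-1}$ in $N_i$ is thus $p(T'\cap Z_i)$, and $T'\ra N_i$ is an isomorphism over it. We obtain a distinguished square
\[
\xymatrix{
T'\cap p^{-1}(V_{i-1}) \ar[r]\ar[d] & T'\ar[d]\\
N_{i-1}\ar[r] & N_i.
}
\]
Its upper left corner lies in $O$, so $s$ and $s'$ are connected by a path there. Since $\cF$ is excisive, they glue to a point of $\cF(N_i)$.
\end{proof}

\begin{rmk}
\label{rmk:CM}
This is a variant of the argument by which Clausen and Mathew \cite[Section 3]{CM21} bound the homotopy dimension of Zariski and Nisnevich topoi. We have given it in full because we need the version weighted by the function $\delta$.
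\end{rmk}

\section{Preconnective maps}
\label{sec:preconnective}

We now introduce the class of maps on which the rest of the paper is based. Its formal properties are listed in \ref{sub:formal}, and its stability under motivic localization is proved in \ref{sub:localization}. Throughout this section $S$ is an arbitrary base scheme. Presheaves are neither pointed nor assumed to be connected.

\subsection{Definition and formal properties}
\label{sub:formal}

\begin{defin}
Let $m$ be an integer. A map $f:X\ra X'$ in $\cP(S)$ is \emph{$m$-preconnective} if, for every essentially smooth $S$-scheme $V$ with $d(V)<\infty$, the map $f(V):X(V)\ra X'(V)$ is $(m-d(V))$-connective.
\end{defin}

\begin{lemma}
\label{lemma:formal}
The following statements hold.
\begin{enumerate}
\item\label{F1} The $m$-preconnective maps are stable under composition and under filtered colimits of arrows. In particular they are stable under countable compositions.
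\item\label{F2} If $f(U)$ is $m$-connective for every $U\in\Sm_S$, then $f$ is $m$-preconnective.
\item\label{F3} If $d(S)<\infty$, a map which is $m$-preconnective for every $m$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Points \eqref{F1} and \eqref{F2} follow from \ref{subs:conn} and \ref{lemma:ess}\eqref{E1}. Point \eqref{F3} holds because $d(U)<\infty$ for every $U\in\Sm_S$.
\end{proof}

\subsection{Stability under motivic localization}
\label{sub:localization}

\begin{lemma}
\label{lemma:sing}
If $f$ is $m$-preconnective, then so is $\Sing f$.
\end{lemma}

\begin{proof}
Let $V$ be essentially smooth with $d(V)<\infty$. By \ref{lemma:ess}, the map $(\Sing f)(V)$ is the realization of the simplicial map $f(V\times\Delta^\bullet)$. By \ref{lemma:vdim}\eqref{D3}, this simplicial map is $(m-d(V)-r)$-connective in degree $r$. We conclude by Lemma \ref{lemma:realization}.
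\end{proof}

\begin{prop}
\label{prop:sheafify}
If $f$ is $m$-preconnective, then so is $af$.
\end{prop}

\begin{proof}
Write $g=af:X\ra X'$. Let $V$ be essentially smooth with $d(V)<\infty$ and let $0\leq i\leq m-d(V)$. Denote by $g_i:X\ra X'_i$ the $i$-th iterated diagonal of $g$, which is again a map of Nisnevich sheaves. Evaluation at an essentially smooth scheme commutes with iterated diagonals. By \ref{subs:diag} it is thus enough to show that $g_i(V)$ is surjective on $\pi_0$.

Fix $y\in X'_i(V)$. For $W\in\Et_V$ let $\cF(W)$ be the fibre of $g_i(W)$ over $y|_W$. The presheaf $\cF$ is excisive by \ref{lemma:ess}\eqref{E4}. Let $w\in W$ and put $W^h=\Spec\mathcal O^h_{W,w}$. By \ref{lemma:ess}\eqref{E1} the stalk $\cF_w$ is a fibre of $g_i(W^h)$. By \ref{lemma:ess}\eqref{E5} we have $g(W^h)\simeq f(W^h)$, and this map is $(m-\delta(w))$-connective because $d(W^h)=\delta(w)$. Hence $\cF_w$ is $(m-i-\delta(w))$-connective.

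We can now apply Proposition \ref{prop:gluing} with $c=m-i$ and $K=V$, since $d(V)\leq m-i$. It gives $\cF(V)\neq\emptyset$, as required.
\end{proof}

\begin{thm}
\label{thm:L}
If $f$ is $m$-preconnective, then so is $Lf$.
\end{thm}

\begin{proof}
Combine \eqref{eqn:L} with \ref{lemma:sing}, \ref{prop:sheafify} and \ref{lemma:formal}\eqref{F1}.
\end{proof}

\begin{rmk}
\label{rmk:comparison}
The method of this section is not new. Morel's proof of the stable connectivity theorem \cite{Mor05} begins with a weak estimate at generic points. Preconnected complexes of presheaves were used by Ayoub \cite{Ayo21} for $\bP^1$-localization, and by Binda and Merici \cite{BM23} for logarithmic motives. Stable connectivity theorems with a shift by the dimension of the base are proved in \cite{SS18,DHKY21,Dru22}. Bouis and Kundu \cite{BK25} prove an unstable connectivity theorem over arbitrary bases, and valuative dimension already appears in their work. Theorem \ref{thm:L} is the form of these estimates for maps between arbitrary presheaves. What we add is the application, in the next section, to the truncation functors of $\cH(S)$ and of its slices.
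\end{rmk}

\section{Postnikov towers of motivic spaces}
\label{sec:towers}

This section contains the main results. In \ref{sub:trunc} we give a formula for the motivic truncation functors and prove Theorem \ref{thm:2}. In \ref{sub:complete} we study limits of towers and deduce Theorem \ref{thm:1}. We fix a base scheme $S$ and a motivic space $Y$, and $\tau_n$ denotes truncation in $\cH(S)_{/Y}$. The case of $\cH(S)$ is $Y=\ast$.

\subsection{Motivic truncations}
\label{sub:trunc}

Being $n$-truncated is a condition on iterated diagonals. So an object $X$ of $\cH(S)_{/Y}$, or of $\cP(S)_{/Y}$, is $n$-truncated exactly when $X(U)\ra Y(U)$ has $n$-truncated fibres for all $U\in\Sm_S$. This condition is stable under filtered colimits.

\begin{const}
\label{const:trunc}
Let $t_n$ be the truncation functor of $\cP(S)_{/Y}$. It is computed on sections: $(t_nX)(U)$ is the fibrewise $n$-truncation of $X(U)\ra Y(U)$. Since $Y$ is a motivic space, $L$ induces a functor $\cP(S)_{/Y}\ra\cH(S)_{/Y}$. For $X\in\cH(S)_{/Y}$ we set
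\[
X^{(0)}:=X,\qquad X^{(j+1)}:=L\,t_nX^{(j)}.
\]
These objects form a sequence
\begin{equation}
\label{eqn:seq}
X^{(0)}\ra t_nX^{(0)}\ra X^{(1)}\ra t_nX^{(1)}\ra\cdots
\end{equation}
in $\cP(S)_{/Y}$, which is functorial in $X$.
\end{const}

\begin{lemma}
\label{lemma:trunc}
The colimit of \eqref{eqn:seq} in $\cP(S)_{/Y}$ is $\tau_nX$.
\end{lemma}

\begin{proof}
The colimit is a motivic space, because it is the colimit of the $X^{(j)}$. It is $n$-truncated over $Y$, because it is the colimit of the $t_nX^{(j)}$. Let $Z$ be an $n$-truncated object of $\cH(S)_{/Y}$. The functor $\Map_{/Y}(-,Z)$ inverts $X^{(j)}\ra t_nX^{(j)}$ since $Z$ is $n$-truncated. It inverts $t_nX^{(j)}\ra X^{(j+1)}$ since $Z$ and $Y$ are motivic spaces. So the colimit has the universal property of $\tau_nX$.
\end{proof}

\begin{thm}
\label{thm:estimate}
Let $S$ be a base scheme, $Y\in\cH(S)$ and $n\geq 0$.
\begin{enumerate}
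\item\label{T1} For every $X\in\cH(S)_{/Y}$ the map $X\ra\tau_nX$ is $(n+1)$-preconnective.
\item\label{T2} Let $m$ be any integer. If $f$ is an $m$-preconnective map in $\cH(S)_{/Y}$, then $\tau_nf$ is $m$-preconnective.
\end{enumerate}
\end{thm}

\begin{proof}
The map $X^{(j)}\ra t_nX^{(j)}$ is $(n+1)$-connective on every $U\in\Sm_S$, so it is $(n+1)$-preconnective by \ref{lemma:formal}\eqref{F2}. As $X^{(j)}$ is a motivic space, applying $L$ to this map gives $X^{(j)}\ra X^{(j+1)}$. The latter is therefore $(n+1)$-preconnective by Theorem \ref{thm:L}. Point \eqref{T1} now follows from \ref{lemma:trunc} and \ref{lemma:formal}\eqref{F1}.

For \eqref{T2}, let $V$ be essentially smooth and let $Z\in\cP(S)_{/Y}$. The factorization
\[
Z(V)\ra(t_nZ)(V)\ra Y(V)
\]
is a filtered colimit of the analogous factorizations over smooth schemes. Its first map is thus $(n+1)$-connective and its second map has $n$-truncated fibres. In other words $(t_nZ)(V)$ is the fibrewise $n$-truncation of $Z(V)\ra Y(V)$. By Lemma \ref{lemma:fibrewise}, the functor $t_n$ then preserves $m$-preconnective maps, with no restriction on $m$. So does $L$, by Theorem \ref{thm:L}. Hence $f$ induces an $m$-preconnective map on every term of \eqref{eqn:seq}, and therefore on the colimit.
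\end{proof}

\subsection{Convergence and completeness}
\label{sub:complete}

Limits of towers in $\cH(S)_{/Y}$ are computed on sections over smooth schemes. Evaluation at an essentially smooth scheme is a filtered colimit, and it need not commute with such limits. The next lemma deals with this point, and it is where the dimension of $S$ enters.

\begin{lemma}
\label{lemma:limit}
Assume that $d(S)<\infty$. Let $\cdots\ra X_1\ra X_0$ be a tower in $\cP(S)$ in which $X_{j+1}\ra X_j$ is $(j+1)$-preconnective for every $j$, and let $X_\infty$ be its limit.
\begin{enumerate}
\item\label{L1} For every $n$ the projection $X_\infty\ra X_n$ is $(n+1)$-preconnective.
\item\label{L2} Let $X\ra X_\infty$ be a map such that each composite $X\ra X_n$ is $(n+1)$-preconnective. Then $X\ra X_\infty$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\in\Sm_S$ we have $X_\infty(U)=\lim_jX_j(U)$. By Lemma \ref{lemma:towers}, the map $X_\infty(U)\ra X_j(U)$ is $(j+1-d(U))$-connective for every $j$.

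Let $V=\lim_\alpha V_\alpha$ be essentially smooth. We may assume that all the $V_\alpha$ are \'etale over a single $V_{\alpha_0}$. By \ref{lemma:vdim} the number $D:=d(V_{\alpha_0})$ is finite and $d(V_\alpha)\leq D$ for all $\alpha$. Passing to the colimit over $\alpha$, we find that $X_\infty(V)\ra X_j(V)$ is $(j+1-D)$-connective for every $j$. Consider the factorization
\[
X_\infty(V)\ra X_{n+D}(V)\ra X_n(V).
\]
We have just seen that the first map is $(n+1)$-connective. The second is $(n+1-d(V))$-connective by hypothesis. This proves \eqref{L1}.

For \eqref{L2}, let $U\in\Sm_S$. The maps from $X(U)$ and from $X_\infty(U)$ to $X_n(U)$ are both $(n+1-d(U))$-connective. By \ref{subs:conn} the map $X(U)\ra X_\infty(U)$ is $(n-d(U))$-connective. This holds for every $n$, so it is an equivalence.
\end{proof}

\begin{thm}
\label{thm:complete}
Let $S$ be a base scheme with $d(S)<\infty$. Then $\cH(S)_{/Y}$ is Postnikov complete for every $Y\in\cH(S)$. In particular the functor
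\[
\cH(S)\ra\lim_n\cH(S)_{\leq n}
\]
is an equivalence of $\infty$-categories.
\end{thm}

\begin{proof}
By \ref{thm:estimate}\eqref{T1}, the map $X_{j+1}\ra X_j$ in any compatible tower is $(j+1)$-preconnective. So Lemma \ref{lemma:limit} applies to every compatible tower.

We first check \ref{P1}. For $X\in\cH(S)_{/Y}$ the tower $(\tau_nX)$ is compatible, and $X\ra\tau_nX$ is $(n+1)$-preconnective. By \ref{lemma:limit}\eqref{L2} the map $X\ra\lim_n\tau_nX$ is an equivalence.

To check \ref{P2}, let $(X_j)$ be a compatible tower with limit $X_\infty$, and fix $n$. For $j\geq n$ the projection $X_\infty\ra X_j$ is $(j+1)$-preconnective by \ref{lemma:limit}\eqref{L1}. By \ref{thm:estimate}\eqref{T2}, so is
\[
\tau_nX_\infty\ra\tau_nX_j\simeq X_n.
\]
This is the canonical map $\tau_nX_\infty\ra X_n$, which does not depend on $j$. It is therefore $m$-preconnective for every $m$, and hence an equivalence by \ref{lemma:formal}\eqref{F3}.
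\end{proof}

\section{Examples and applications}
\label{sec:examples}

We draw some consequences of the results of Section \ref{sec:towers} in \ref{sub:fields} and \ref{sub:obstruction}, and we construct a counterexample in infinite dimension in \ref{sub:infinite}. Unless stated otherwise, $\tau_n$ now denotes truncation in $\cH(S)$.

\subsection{Points with values in a field}
\label{sub:fields}

\begin{cor}
\label{cor:fields}
Let $S$ be any base scheme and let $V$ be an essentially smooth $S$-scheme with $d(V)=0$. For every $X\in\cH(S)$ and $n\geq 0$, the map $X(V)\ra(\tau_nX)(V)$ exhibits its target as the $n$-truncation of its source.
\end{cor}

\begin{proof}
The map is $(n+1)$-connective by \ref{thm:estimate}\eqref{T1}, and its target is a filtered colimit of $n$-truncated spaces.
\end{proof}

This applies when $S=\Spec k$ and $V$ is the spectrum of a finitely generated separable extension of $k$. The sheaf $\tau_0X$ is the universal $\bA^1$-invariant sheaf of sets receiving a map from the sheaf of connected components of $X$. The case $n=0$ thus says that these two sheaves have the same points with values in such fields. For the motivic localization of a sheaf of sets this is the theorem of \cite{BRS22}.

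\subsection{Approximation by truncated spaces}
\label{sub:obstruction}

\begin{cor}
\label{cor:approx}
Let $S$ be a base scheme with $d(S)<\infty$.
\begin{enumerate}
\item\label{A1} For $X\in\cH(S)$, $U\in\Sm_S$ and $n\geq d(U)$, the map $[U,X]\ra[U,\tau_nX]$ on homotopy classes in $\cH(S)$ is bijective.
\item\label{A2} Every map $X\ra Y$ of motivic spaces has a functorial factorization through a tower $\cdots\ra X_1\ra X_0\ra Y$ of motivic spaces such that $X_n\ra Y$ is $n$-truncated, $X\ra X_n$ is $(n+1)$-preconnective, and $X\simeq\lim_nX_n$.
\item\label{A3} A map $f$ in $\cH(S)$ is an equivalence if and only if $\Map(f,Z)$ is an equivalence for every truncated motivic space $Z$.
\item\label{A4} For every presheaf $X$ we have $LX\simeq\lim_nL(t_nX)$, where $t_n$ is truncation on sections.
\end{enumerate}
\end{cor}

\begin{proof}
In \eqref{A1} the map $X(U)\ra(\tau_nX)(U)$ is $1$-connective by \ref{thm:estimate}\eqref{T1}. For \eqref{A2} take the Postnikov tower of $X$ in $\cH(S)_{/Y}$. The condition in \eqref{A3} says that $\tau_nf$ is an equivalence for all $n$, so the claim follows from \ref{P1}. In \eqref{A4}, the maps from $LX$ and from $Lt_{n+1}X$ to $Lt_nX$ are $(n+1)$-preconnective by Theorem \ref{thm:L}, so \ref{lemma:limit}\eqref{L2} applies.
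\end{proof}

\subsubsection{}
\label{subs:EM}
Let $k$ be an algebraically closed field. For $j\geq 1$ let $E_j=K(\mathbf K^M_j,j)$ be the Eilenberg--MacLane Nisnevich sheaf on $\Sm_k$ associated with unramified Milnor K-theory. It is a motivic space, and $\pi_0E_j(U)\cong\CH^j(U)$ naturally in $U\in\Sm_k$; see \cite{Ros96} and \cite[Chapter 5]{Mor12}.

The sheaf-theoretic $n$-truncation of $E_{n+1}$ is a point, so $\tau_nE_{n+1}=\ast$. On the other hand $[\bP^{n+1},E_{n+1}]\cong\mathbb Z$. Hence the range in \ref{cor:approx}\eqref{A1} cannot be improved.

\subsection{A base of infinite dimension}
\label{sub:infinite}

Let $k$ be as in \ref{subs:EM} and let $Q=SL_2/\mathbb G_m$ be the quotient by the diagonal torus. It is a smooth affine surface and a Zariski locally trivial $\bA^1$-bundle over $\bP^1$. We set
\[
S:=\lim_NQ^N,
\]
which is an integral affine scheme, and we denote by $\pi:S\ra\Spec k$ the structure map.

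\begin{thm}
\label{thm:counter}
Both \ref{P1} and \ref{P2} fail in $\cH(S)$.
\end{thm}

\begin{proof}
The pull-back $\pi^\ast:\cP(k)\ra\cP(S)$ is given by $(\pi^\ast P)(U)=P(U)$, where $U$ is regarded as a $k$-scheme as in \ref{sub:esssmooth}. Every $U\in\Sm_S$ descends to a smooth $Q^N$-scheme $U_N$ for some $N$, and then
\begin{equation}
\label{eqn:pullback}
(\pi^\ast P)(U)\simeq\colim_MP(U_N\times Q^M).
\end{equation}
Distinguished squares descend as well. It follows that $\pi^\ast$ preserves finite limits and motivic spaces. Its right adjoint $X\mapsto X(S\times_k-)$ has the same two properties. We thus have an adjunction between $\cH(k)$ and $\cH(S)$ in which both functors preserve $n$-truncated objects. Consequently $\pi^\ast$ commutes with $\tau_n$.

Let $P_n=\prod_{j=1}^nE_j$, so that $P_0=\ast$. The projection $P_{n+1}\ra P_n$ is the $n$-truncation in Nisnevich sheaves. Its target is a motivic space, so it is also the $n$-truncation in $\cH(k)$. Hence the objects $X_n:=\pi^\ast P_n$ form a compatible tower in $\cH(S)$, with $X_0=\ast$ and with limit
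\[
X_\infty=\prod_{j\geq 1}\pi^\ast E_j.
\]

We claim that $\tau_0X_\infty\neq\ast$. Let $F$ be the function field of $S$. The scheme $\Spec F$ is the limit of the principal open subsets $S_f$ with $f\neq 0$, so it is essentially smooth over $S$, and $d(\Spec F)=0$. Corollary \ref{cor:fields}, which holds over any base scheme, gives
\begin{equation}
\label{eqn:generic}
(\tau_0X_\infty)(F)\cong\pi_0X_\infty(F)\cong\colim_{f\neq 0}\ \prod_{j\geq 1}\pi_0(\pi^\ast E_j)(S_f).
\end{equation}
Let $h_i$ be the pull-back of the class of a point of $\bP^1$ along the $i$-th projection to $Q$. The products
\[
\gamma_j:=h_{j+1}h_{j+2}\cdots h_{2j}\in\CH^j(Q^{2j})
\]
define an element $\gamma=(\gamma_j)_j$ of $\pi_0X_\infty(S)$.

A non-zero function $f$ on $S$ comes from $Q^N$ for some $N$. Choose a $k$-point $x$ of $(Q^N)_f$. Let $j\geq\max(N,1)$ and $N+M\geq 2j$. The restriction of $\gamma_j$ to $\{x\}\times Q^M$ is a product of distinct generators of
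\[
\CH^\ast(Q^M)\cong\mathbb Z[h_{N+1},\dots,h_{N+M}]/(h_{N+1}^2,\dots,h_{N+M}^2),
\]
so it is not zero. By \eqref{eqn:pullback}, the class $\gamma_j$ is not zero in $\pi_0(\pi^\ast E_j)(S_f)$. Thus $\gamma$ vanishes on no $S_f$, and it gives a non-zero element of \eqref{eqn:generic}. This proves the claim, and shows that \ref{P2} fails.

Now let $X':=\colim_jX_j$ be the colimit along the zero sections $X_j\ra X_{j+1}$. For $j\geq n$ the projection $X_{j+1}\ra X_j$ is inverted by $\tau_n$, hence so is its section. It follows that the Postnikov tower of $X'$ is $(X_n)$, whose limit is $X_\infty$. Since $\tau_0X'=\ast$ and $\tau_0X_\infty\neq\ast$, the map $X'\ra X_\infty$ is not an equivalence. So \ref{P1} fails too.
\end{proof}

\begin{rmk}
There are non-Noetherian schemes of finite Krull dimension and infinite valuative dimension. Neither Theorem \ref{thm:complete} nor Theorem \ref{thm:counter} covers them, and we do not know whether $\cH(S)$ is Postnikov complete for all such $S$.
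\end{rmk}

\appendix
\section{Connective maps of spaces}
\label{sec:appendix}

We collect here the standard facts about spaces that were used above. Nothing in this appendix depends on the rest of the paper.

\subsection{Conventions}

\subsubsection{}
\label{subs:conn}
For $m\geq 0$, a space is \emph{$m$-connective} if it is non-empty and its homotopy sets $\pi_i$ are trivial for $i<m$. For $m<0$ every space is $m$-connective. A map is $m$-connective if all its fibres are. For $m\geq 0$ this means that it is surjective on $\pi_0$ and, at every base point, bijective on $\pi_i$ for $i<m$ and surjective on $\pi_m$.

The $m$-connective maps are stable under composition, cobase change and filtered colimits. If $g$ and $g\circ f$ are $m$-connective, then $f$ is $(m-1)$-connective. See \cite[Section 6.5.1]{Lur09}.

\subsubsection{}
\label{subs:diag}
The \emph{iterated diagonals} of a map $f$ are defined by $f_0=f$ and by letting $f_{i+1}$ be the diagonal of $f_i$. For $m\geq 0$, a map is $m$-connective if and only if it is surjective on $\pi_0$ and its diagonal is $(m-1)$-connective \cite[Proposition 6.5.1.18]{Lur09}. Hence $f$ is $m$-connective if and only if $f_i$ is surjective on $\pi_0$ for $0\leq i\leq m$. In that case $f_i$ is $(m-i)$-connective.

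\subsection{Towers, truncations and realizations}

\begin{lemma}
\label{lemma:towers}
Let $\cdots\ra A_1\ra A_0$ be a tower of $m$-connective maps of spaces. Then $\lim_jA_j\ra A_0$ is $m$-connective.
\end{lemma}

\begin{proof}
Represent the tower by Kan fibrations between Kan complexes. A Kan fibration is $m$-connective exactly when it has the right lifting property with respect to the boundary inclusions of the simplices of dimension at most $m$. This property passes to the limit of the tower, by lifting one stage at a time.
\end{proof}

\begin{lemma}
\label{lemma:fibrewise}
Let $f:A\ra A'$ be an $m$-connective map of spaces over a space $B$, and let $n\geq 0$. Then the map induced by $f$ on fibrewise $n$-truncations over $B$ is $m$-connective.
\end{lemma}

\begin{proof}
A map over $B$ is $m$-connective if and only if it is so on the fibre over each point of $B$. We may thus assume that $B$ is a point. Truncation does not change $\pi_i$ for $i\leq n$, and it makes $\pi_i$ trivial on both sides for $i>n$. The claim follows from the description in \ref{subs:conn}.
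\end{proof}

\begin{lemma}[{see \cite[Lemma 2.4]{ERW19}}]
\label{lemma:realization}
Let $f_\bullet:A_\bullet\ra B_\bullet$ be a map of simplicial spaces such that $f_r$ is $(m-r)$-connective for every $r$. Then $|f_\bullet|$ is $m$-connective.
\end{lemma}

\begin{proof}
Realizations can be computed on the underlying semi-simplicial spaces. Let $C^s$ be the semi-simplicial space which is $B_r$ in degrees $r<s$ and $A_r$ in degrees $r\geq s$. Then $|f_\bullet|$ is the infinite composition of the maps $|C^s|\ra|C^{s+1}|$ for $s\geq 0$. By the skeletal filtration, the $s$-th of these maps is a cobase change of
\[
(A_s\times D^s)\amalg_{A_s\times\partial D^s}(B_s\times\partial D^s)\ra B_s\times D^s,
\]
where $D^s$ is the $s$-dimensional disc. The fibres of this map are the $s$-fold unreduced suspensions of the fibres of $f_s$. For $s\leq m$ they are $m$-connective by hypothesis. For $s>m$ they are $m$-connective because the $s$-fold suspension of any space, empty or not, is $(s-1)$-connective. We conclude by \ref{subs:conn}.
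\end{proof}

\end{document}
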